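# 2+p-SAT: A Transition in Typical-Case Complexity at Half the 2-SAT Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random formula with $aN$ clauses of length two and $\Delta N$ clauses of length three is refuted in linear time when $a>1$. When $a<1$, resolution and backtracking search need exponential time for every constant $\Delta$. We show that for large $\Delta$ the boundary between easy and hard refutation lies at $a=1/2$. For $a=1/2+\varepsilon$, one semidefinite program refutes the formula once $\Delta$ exceeds a constant times $\varepsilon^{-4}$, although the 2-clauses alone are satisfiable. For $a\le 1/2$ and any constant $\Delta$, refutation is as hard as for pure random 3-SAT, and sum-of-squares proofs need linear degree. This hardness persists above $1/2$ while $\Delta$ is less than a constant times $\varepsilon^{-2}/\ln(1/\varepsilon)$. In the $2+p$-SAT model, the density needed for polynomial-time refutation is thus lowered from $1/(1-p)$ to $(1/2+o(1))/(1-p)$ as $p\to1$. The constant $1/2$ is optimal for sum-of-squares proofs and, under Feige's hypothesis, for all polynomial-time algorithms.

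---

Many constraint satisfaction problems combine constraints of a tractable type with constraints of an NP-complete type, and one would like to know how much the tractable part helps. Random satisfiability makes this question precise. A literal is one of $N$ Boolean variables or its negation. A random $K$-clause is the OR of a uniformly chosen ordered $K$-tuple of literals on distinct variables, and a random formula is the AND of independent random clauses. An event holds *with high probability* (whp) if its probability tends to 1 as $N\to\infty$.

The case $K=2$ is solvable in linear time [1]. Random 2-SAT is whp satisfiable below one clause per variable and unsatisfiable above [2]. For $K=3$, the known polynomial-time refutations need about $N^{3/2}$ clauses [3,4]. Feige's hypothesis [5] states that no polynomial-time algorithm refutes most 3-SAT formulae at any fixed density. Here a refutation algorithm must never declare a satisfiable formula unsatisfiable, and we allow it to be randomized.

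Monasson, Zecchina, Kirkpatrick, Selman and Troyansky [6] studied the mixture with $\alpha N$ clauses, a fraction $p$ of length three and the rest of length two. Their replica calculation predicts that the SAT/UNSAT transition changes from continuous to discontinuous at $p_0\simeq0.41$. Their experiments show the cost of search changing from linear to exponential near the same point. Achlioptas, Kirousis, Kranakis and Krizanc [7] proved that the threshold is $1/(1-p)$ for $p\le2/5$.

The rigorous counterpart of the claim about cost is due to Achlioptas, Beame and Molloy [8]. For every fixed $p<1$ and $\alpha<1/(1-p)$, whp every resolution refutation has size $2^{\Omega(N)}$. For resolution, then, the 2-clauses make refutation easy only when they are contradictory by themselves. To our knowledge, no polynomial-time refutation of any kind was known at a fixed density $\alpha<1/(1-p)$.

Semidefinite methods, formalized by the sum-of-squares (SoS) proof system, are the strongest general tools known for refuting random formulae. Grigoriev and Schoenebeck [9] proved that they need linear degree on random 3-SAT at fixed density. For general predicates their power is governed by $t$-wise uniform distributions on satisfying assignments [4,10], or by $t$-wise independent ones when there are no random negations [11]. These results do not locate a transition inside the range where the 2-clauses are satisfiable.

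We find such a transition, at the point where the graph of the 2-clauses percolates. Section I states the results, Section II analyzes the algorithm, and Section III shows that the location of the transition is optimal.

## I. Mixed Formulae: Overview of Results

Let $F_N(a,\Delta)$ have $M_2=\lfloor aN\rfloor$ random 2-clauses and $M_3=\lfloor\Delta N\rfloor$ random 3-clauses. The $2+p$-SAT model corresponds to
$$a=(1-p)\alpha,\qquad \Delta=p\alpha .$$
We represent an assignment by spins $x\in\{\pm1\}^N$, with $+1$ for true. The value of a literal $\ell$ is $x_\ell$, so $x_{\bar\ell}=-x_\ell$. A clause $C$ is satisfied exactly when
$$A_C(x)=\prod_{\ell\in C}(1-x_\ell)$$
vanishes. An *SoS refutation of degree $d$* is a polynomial identity
$$-1=\sum_j g_j^2+\sum_C q_CA_C+\sum_i q_i\,(x_i^2-1)\tag{1}$$
in which every term has degree at most $d$. Below, $c_1,c_2,\dots$ are positive absolute constants.

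**Theorem 1.** *There is a deterministic polynomial-time refutation algorithm with the following property. Fix $0<\varepsilon\le1/2$ and $\Delta\ge c_1\varepsilon^{-4}$. Then whp the algorithm refutes $F_N(1/2+\varepsilon,\Delta)$, and this formula has an SoS refutation of degree 4.*

The mechanism is as follows. Dense random 3-clauses force the magnetizations of any semidefinite solution to be small. At zero magnetization, a clause $u\vee v$ acts like the equation $x_u=-x_v$. These equations become frustrated when their graph percolates, at $a=1/2$.

Below that point the equations can be solved, and what remains is an instance of 3-SAT. To state this, consider a *substitution* $\sigma$, which replaces each variable of a formula $F$ by a truth value or by a literal of another formula $G$. We say that $\sigma$ *reduces $F$ to $G$* if the image of every clause of $F$ contains the value true, contains two complementary literals, or is a clause of $G$. In that case $F$ is satisfiable whenever $G$ is.

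We treat two ranges of parameters, each with an auxiliary integer $L$.

- **(i)** The numbers $0<\varepsilon\le1/10$, $a\le1/2+\varepsilon$ and $1\le\Delta\le c_2\varepsilon^{-2}/\ln(1/\varepsilon)$ are fixed. Here $L=\lceil\varepsilon^{-3}\rceil$.
- **(ii)** The number $a<1/2$ is fixed, and $1\le\Delta=\Delta(N)\le\sqrt N$. Here $L=\lceil c(a)\ln N\rceil$, with $c(a)$ sufficiently large.

**Theorem 2.** *Assume (i) or (ii). Let $G$ have $N'=\lceil N/L\rceil$ variables and $M'=\lceil20\Delta N\rceil$ clauses, each made of three independent uniform literals. There is a randomized polynomial-time procedure which, given $G$, either gives up or returns a formula $F$ and a substitution reducing $F$ to $G$. It gives up with probability $o(1)$, and the law of $F$ is within total variation distance $o(1)$ of that of $F_N(a,\Delta)$.*

**Theorem 3.** *In case (i), whp every SoS refutation of $F_N(a,\Delta)$ has degree $\Omega_\varepsilon(N)$. Under Feige's hypothesis, no polynomial-time algorithm refutes this formula whp. In case (ii), if $\Delta\le N^{1/2-\delta}$ for a fixed $\delta>0$, then whp every SoS refutation has degree greater than $N^\delta$.*

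Case (i) includes every constant $\Delta\ge1$ when $a\le1/2$, since $\varepsilon$ may be chosen small. The lower bounds extend to smaller densities by deleting clauses. For fixed $a<1/2$, constant-degree SoS therefore needs $N^{3/2-o(1)}$ 3-clauses, as it does without any 2-clauses. For fixed $a>1/2$ it needs only $O(N)$.

Let $\alpha_{\rm SoS}(p)$ be the infimum of the densities $\alpha$ at which $2+p$-SAT whp has a refutation of some constant degree.

**Corollary.** *For all $p<1$ sufficiently close to 1,*
$$\frac12+c_3\sqrt{\frac{1-p}{\ln\frac1{1-p}}}\;\le\;(1-p)\,\alpha_{\rm SoS}(p)\;\le\;\frac12+c_4(1-p)^{1/4}.\tag{2}$$
*The upper bound is attained in polynomial time. Under Feige's hypothesis, the lower bound holds for every polynomial-time algorithm.*

Indeed, at $\alpha=(1/2+\varepsilon)/(1-p)$ with $p\ge1/2$ and $\varepsilon\le1/2$, the density $\Delta$ lies between $1/(4(1-p))$ and $1/(1-p)$. Substituting this in Theorems 1 and 3 gives (2). By [8], the corresponding quantity for resolution equals 1 for every $p<1$.

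## II. Semidefinite Analysis of the 2+p-SAT Model

We construct a quadratic polynomial $P$ that is nonnegative at every satisfying assignment. We then show that its semidefinite relaxation has a negative maximum. Throughout this section $a=1/2+\varepsilon$.

### A. The certificate function

Regard each 2-clause as an edge between its two variables. If a pair of variables carries several clauses, keep only the first. Take the 2-core of this graph, its largest subgraph of minimum degree at least two. Delete the components of the 2-core that are cycles, and call the result $H$.

Replacing each maximal path through vertices of degree two by a single edge turns $H$ into its *kernel* $\mathcal K$. This is a multigraph of minimum degree at least three, possibly with loops. Writing $v(\cdot)$ and $e(\cdot)$ for numbers of vertices and edges, put
$$r=e(H)-v(H)=e(\mathcal K)-v(\mathcal K).$$

An edge $C=(u\vee v)$ on variables $i,j$ has a sign $s_C=\pm1$, defined by $x_ux_v=-s_Cx_ix_j$. Expanding $A_C$ gives
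$$x_u+x_v=(1-s_Cx_ix_j)-A_C.\tag{3}$$
For a kernel edge $f$, let $s_f$ be the product of the signs along its path, and define
$$Q(x)=\sum_{f=ij\in\mathcal K}(1-s_fx_ix_j).$$

For a literal $\ell$, let $w(\ell)$ be the number of occurrences of $\bar\ell$ in the clauses of $H$. Then
$$\sum_{(u\vee v)\in H}(x_u+x_v)=-\sum_\ell w(\ell)x_\ell.\tag{4}$$
For a 3-clause $C=(u\vee v\vee z)$, put
$$h_C=(1-x_v)(x_u+x_z).$$
This is nonnegative when $C$ is satisfied. Our certificate is
$$P(x)=\sum_{C=(u\vee v\vee z)}w(u)\,h_C+\frac{M_3}{2N}\Big[\sum_{(u\vee v)\in H}(x_u+x_v)-Q(x)\Big].\tag{5}$$

**Lemma 1.** *On $\{\pm1\}^N$, the polynomial $P$ equals a sum of squares of quadratic polynomials plus a linear combination of the $A_C$. In particular, $P\ge0$ at every satisfying assignment.*

*Proof.* The function $h_C$ equals $4$ at $(x_u,x_v,x_z)=(1,-1,1)$, equals $-4$ at $(-1,-1,-1)$, and vanishes elsewhere. Hence $h_C=h_C^2/4-A_C$ on the cube. This deals with the first sum in (5).

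For $t_0,t_1,t_2\in\{\pm1\}$, the quantity
$$g=(1-t_0t_1)+(1-t_1t_2)-(1-t_0t_2)$$
is 0 or 4, so $g=g^2/4$. Let a kernel edge $f$ come from a path $i_0,\dots,i_k$ with signs $s_1,\dots,s_k$. Set $t_j=s_1\cdots s_jx_{i_j}$. Applying the identity to $(t_0,t_{j-1},t_j)$ for $j=2,\dots,k$ and adding shows that
$$\sum_{j=1}^k(1-s_jx_{i_{j-1}}x_{i_j})-(1-s_fx_{i_0}x_{i_k})$$
is a sum of squares of quadratics on the cube. These paths partition the edges of $H$, so (3) deals with the bracket in (5). ∎

The relaxation uses unit vectors $\xi_0,\xi_1,\dots,\xi_N$. It replaces $x_i$ by $\langle\xi_0,\xi_i\rangle$ and $x_ix_j$ by $\langle\xi_i,\xi_j\rangle$. Let $\operatorname{sdp}(P)$ be the maximum of the resulting expression. It is at least the maximum of $P$ on the cube.

The algorithm computes an upper bound on $\operatorname{sdp}(P)$ with additive error at most 1, which takes polynomial time. It answers "unsatisfiable" if the bound is negative. By Lemma 1 this answer is never wrong.

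### B. The frustration of the 2-clauses

We use the following result [12, Theorem 1.1 of Janson and Luczak]. Suppose a uniform random graph has $m$ edges, with $2m/N\to\lambda>1$. Let $\mu>0$ solve $\mu=\lambda(1-e^{-\mu})$. The numbers of vertices and edges of its 2-core, divided by $N$, converge in probability to
$$1-e^{-\mu}(1+\mu)\qquad\text{and}\qquad\tfrac12\mu(1-e^{-\mu}).$$

The expected number of repeated pairs is bounded, so this applies to our graph with $\lambda=1+2\varepsilon$. Then $\mu=\Theta(\varepsilon)$. The second expression minus the first vanishes at $\mu=0$ and has derivative $(1-e^{-\mu}(1+\mu))/2=\Theta(\mu^2)$. Thus whp
$$v(H)=O(\varepsilon^2)N,\qquad r=\Theta(\varepsilon^3)N,\tag{6}$$
with absolute implied constants.

The empirical moments of the degrees converge to those of a Poisson variable of mean $\lambda\le2$. In particular, $\sum_i\deg(i)^6=O(N)$ whp. At most $2r$ vertices have degree three or more in $H$. Hölder's inequality therefore gives
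$$\|w\|^2:=\sum_\ell w(\ell)^2\le4v(H)+(2r)^{2/3}\Big(\sum_i\deg(i)^6\Big)^{1/3}=O(\varepsilon^2)N.\tag{7}$$
We also have $\sum_\ell w(\ell)^4=O(N)$ and $\|w\|^2\ge2e(H)\ge2r$.

The next lemma combines a counting argument familiar from near-critical Max-Cut [13] with the rounding of Goemans and Williamson [14].

**Lemma 2.** *With high probability, all choices of unit vectors satisfy*
$$\sum_{f=ij\in\mathcal K}\big(1-s_f\langle\xi_i,\xi_j\rangle\big)\ge r/200 .$$

*Proof.* Condition on the graph, and put $k=e(\mathcal K)\ge r$. The signs $s_f$ are independent and uniform, because they come from edge-disjoint paths. Call $f=ij$ frustrated by $x$ if $s_fx_ix_j=-1$.

For fixed $x$, the number of frustrated edges is binomial with parameters $k$ and $1/2$. The binary entropy of $1/20$ is less than $0.29$, so this number is at most $k/20$ with probability at most $2^{-0.71k}$. There are $2^{v(\mathcal K)}\le2^{2k/3}$ assignments of the kernel vertices. Hence whp every assignment frustrates more than $k/20$ edges.

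Given unit vectors, let $\theta_f\in[0,\pi]$ be the angle between $\xi_i$ and $s_f\xi_j$. Rounding by a random hyperplane frustrates $f$ with probability $\theta_f/\pi$. The average of $\theta_f/\pi$ over kernel edges is thus at least $1/20$. Since $1-\cos\theta\ge2(\theta/\pi)^2$ on $[0,\pi]$, convexity gives $\sum_f(1-\cos\theta_f)\ge k/200$. ∎

### C. The average over the 3-clauses

Now fix 2-clauses for which the conclusions of Section II.B hold. By (4), we may write $P=D-(M_3/2N)Q$, where
$$D=\sum_{C=(u\vee v\vee z)}w(u)h_C-\frac{M_3}{2N}\sum_\ell w(\ell)x_\ell .$$
For fixed $x$, this has mean zero over the 3-clauses.

**Lemma 3.** *With high probability, $\operatorname{sdp}(D)\le13\|w\|\sqrt{\Delta N}$.*

*Proof.* Let $n_\ell$ be the number of 3-clauses whose first literal is $\ell$. Then $D=D_1+D_2$, with
$$D_1=\sum_\ell w(\ell)\Big(n_\ell-\frac{M_3}{2N}\Big)x_\ell,\qquad D_2=\sum_{(u\vee v\vee z)}w(u)\,(x_z-x_ux_v-x_vx_z).$$

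We have $\operatorname{sdp}(D_1)\le U$, where $U=\sum_\ell w(\ell)\,|n_\ell-M_3/2N|$. Each $n_\ell$ has variance at most $M_3/2N$, so Cauchy–Schwarz gives $\mathbb EU\le\|w\|\sqrt{M_3}$. Changing one first literal from $u$ to $u'$ changes $U$ by at most $w(u)+w(u')$. The Efron–Stein inequality then gives $\operatorname{Var}U\le M_3\|w\|^2/N$. Hence whp
$$\operatorname{sdp}(D_1)\le2\|w\|\sqrt{\Delta N}.$$

For $D_2$, put $V=\sum_{(u\vee v\vee z)}w(u)^2$. Its mean is $M_3\|w\|^2/2N$, which is of order $N$. Its variance is at most $M_3\sum_\ell w(\ell)^4/2N$, which is at most of order $N$. Thus $V\le\Delta\|w\|^2$ whp.

Condition on everything except the signs of the second and third literals of the 3-clauses. For $y,y'\in\{\pm1\}^{N+1}$, consider the bilinear form
$$\sum_{(u\vee v\vee z)}w(u)\,(y_0y'_z-y_uy'_v-y_vy'_z).$$
Its summands are independent, have mean zero, and are bounded in absolute value by $3w(u)$. By Hoeffding's inequality, it exceeds $6\sqrt{NV}$ with probability at most $e^{-2N}$. There are $4^{N+1}$ pairs $(y,y')$, so whp its maximum is at most $6\sqrt{NV}$.

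Grothendieck's inequality [15] states that replacing signs by unit vectors multiplies the maximum of a real bilinear form by at most $1.8$. It follows that whp $\operatorname{sdp}(D_2)\le11\|w\|\sqrt{\Delta N}$. ∎

*Proof of Theorem 1.* Lemmas 2 and 3, with (6) and (7), give whp
$$\operatorname{sdp}(P)\le13\|w\|\sqrt{\Delta N}-\frac{M_3}{2N}\,\frac r{200}\le\big(c_5\,\varepsilon\sqrt\Delta-c_6\,\varepsilon^3\Delta\big)N.$$
Take $c_1=(2c_5/c_6)^2$. For $\Delta\ge c_1\varepsilon^{-4}$, the right side is at most $-c_6\varepsilon^3\Delta N/2$, and the algorithm succeeds.

By semidefinite duality, $\operatorname{sdp}(P)-P$ equals, on the cube, a sum of squares of affine functions. Adding Lemma 1 expresses the negative number $\operatorname{sdp}(P)$, on the cube, as a sum of squares of quadratics plus a linear combination of the $A_C$. A polynomial of degree at most 4 that vanishes on the cube is a combination of the $x_i^2-1$ with terms of degree at most 4. Rescaling gives (1) with $d=4$. ∎

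### D. Comments on the semidefinite approach

The idea of certifying the single and pair statistics of random 3-clauses is Feige's [5]. The use of Grothendieck's inequality at constant density is also standard; see, for example, [16]. For pure 3-SAT these statistics produce no contradiction, since the uniform distribution on assignments with an odd number of true literals satisfies a clause and is pairwise uniform.

The new ingredient is the weighting $w$. By (3) and (4), frustration among the 2-clauses forces every solution to be correlated with a vector that can be read off from those clauses. The 3-clauses are independent of this vector, and their pair statistics rule out the correlation.

## III. Tests of Optimality: Reduction from 3-SAT

To prove Theorem 2, we fix the values of a small set $B$ of variables so that the remaining 2-clauses form small trees. Each tree can then be collapsed to one variable.

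The difficulty is that 3-clauses meeting $B$ become new 2-clauses, which may join trees and force $B$ to grow. We control this feedback by drawing all the new 2-clauses from one slightly longer random list.

### A. Cutting the graph of 2-clauses

Let $\Phi$ be a list of 2-clauses that grows by appending. We also write $\Phi$ for its multigraph. Its implication digraph has arcs $\bar u\to v$ and $\bar v\to u$ for each clause $u\vee v$. Call a clause *closing* if its variables are already joined by a path of earlier clauses.

We maintain a set $S$ of variables, initially empty. Two rules are applied to the initial list and after every extension.

1. Put one variable of each closing clause into $S$. The graph $\Phi-S$ is then a forest.
2. While $\Phi-S$ has a component $A$ with more than $L$ vertices, put a centroid of $A$ into $S$. A centroid is a vertex whose removal leaves branches of size at most $|A|/2$.

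Let $T$ consist of both literals of each variable in $S$, together with all literals reachable from them by implications. Let $B$ be the set of variables occurring in $T$. The sets $S$, $T$ and $B$ only grow.

Let $W(\ell)$ count the implication paths from $\ell$ whose variables are distinct, including the path of length zero.

**Lemma 4.** *After each application of the rules:*

*(a) $|S|$ is at most $3N/L$ plus the number of closing clauses.*

*(b) $|B|\le\sum_{x\in S}\big(W(x)+W(\bar x)\big)$.*

*(c) If $\Phi$ is satisfiable, one can find in polynomial time an assignment of $B$ that satisfies every clause of $\Phi$ meeting $B$.*

*Proof.* (a) Let $\mathcal F$ be the forest formed by all the non-closing clauses in the present list. We replay the choices of centroids while maintaining a partition of the variables. Each class will have at least $L/3$ elements, and each component of $\mathcal F$ minus the centroids chosen so far will lie in one class. Initially there is a single class.

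When a centroid is chosen from $A$, the tree $A$ is a subtree of $\mathcal F$ avoiding the earlier centroids, so it lies in one class. Put $t=|A|-1\ge L$. If some branch has at least $t/3$ vertices, select that branch. Otherwise select branches until their total size first reaches $t/3$. In both cases, the selected branches and the rest of $A$ each contain at least $L/3$ vertices.

After the centroid is removed, distinct branches lie in distinct components of $\mathcal F$ minus the centroids. Split off the components containing the selected branches as a new class. Both required properties are preserved. Each centroid adds one class, so there are at most $3N/L$ centroids.

(b) For a variable of $B\setminus S$, take a shortest implication path from a literal on $S$ to one of its literals. After its first vertex, this path avoids the variables of $S$. Consecutive arcs come from different clauses, so this part of the path is a non-backtracking walk in the forest $\Phi-S$. All variables of the path are therefore distinct, and it is counted on the right side. The paths of length zero account for $S$.

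(c) Find a solution $\tau$ of $\Phi$ by [1]. If exactly one literal of a variable belongs to $T$, make that literal true. If both do, use the value given by $\tau$.

Consider a clause $u\vee v$ in which $u$ has been made false. Then $\bar u\in T$, so $v\in T$, and $v$ has been assigned. If $v$ were also false, we would have $\bar v\in T$ and hence $u\in T$. Both variables would then take their values from $\tau$, which is impossible because $\tau$ satisfies the clause. ∎

### B. The size of the fixed set

**Lemma 5.** *In cases (i) and (ii) there are integers $b\to\infty$ and $M^*\ge M_2+7\Delta b$ with the following property. With high probability, a list $\Phi^*$ of $M^*$ random 2-clauses is satisfiable, and $|B|\le b$ in every run of the rules in which $\Phi$ remains an initial segment of $\Phi^*$.*

*Proof.* In both cases we take $M^*=\lfloor a^*N\rfloor$ with a fixed $a^*<1$. Then $\Phi^*$ is whp satisfiable [2].

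*Case (ii).* Choose $a<a^*<1/2$. The graph of $\Phi^*$ is subcritical. Whp its components have at most $L$ vertices and it has at most $\ln N$ closing clauses [17]. Rule 2 is then never used, and $B$ lies in at most $\ln N$ components. Take $b=\lceil L\ln N\rceil$. Since $\Delta b=o(N)$, the condition on $M^*$ holds.

*Case (i).* Take $a^*=1/2+2\varepsilon\le0.7$. The number of closing clauses is the cycle rank of the multigraph. This is the sum of three terms: the number of edges minus vertices in the 2-core of the underlying simple graph, the number of components of that core, and the number of repeated edges.

The first term is $O(\varepsilon^3)N$, as in (6). The other two are $o(N)$ whp, because the expected number of cycles of each fixed length is bounded. Lemma 4(a) therefore gives
$$|S|=O(\varepsilon^3)N.\tag{8}$$

Compute $W$ in $\Phi^*$, which can only increase it. Let $Z$ be the total size of a branching process with Poisson$(a^*)$ offspring. Then $\mathbb EZ=1/(1-a^*)$. Uniformly for $a^*\le0.7$, we have $\mathbb E[Z;Z>k]\le c_7e^{-c_8k}$.

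A random clause supplies a specified arc with probability $2/(2N(2N-2))$. The arcs of a path with distinct variables come from distinct clauses. The expected number of such paths of length $j$ from a given literal is thus at most $(M^*/N)^j$. Consequently
$$\mathbb EW(\ell)\le\mathbb EZ.\tag{9}$$

The event $W(\ell)=j$ depends only on a neighbourhood of radius $j$. Sparse random graphs converge locally in probability to Poisson trees [17], and the literal signs are independent and uniform. Hence, for each fixed $j$, the fraction of literals with $W(\ell)=j$ converges in probability to $\Pr(Z=j)$.

Together with (9), this shows that for each fixed $k'$,
$$\mathbb E\,\frac1{2N}\sum_{\ell:\,W(\ell)>k'}W(\ell)\le\mathbb E[Z;Z>k']+o(1).$$
Use convergence in probability for the terms with $k<W(\ell)\le k'$, and Markov's inequality for the rest. Letting $k'\to\infty$ after $N\to\infty$ shows that, for each fixed $k$, whp
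$$\frac1{2N}\sum_{\ell:\,W(\ell)>k}W(\ell)\le\mathbb E[Z;Z>k]+\varepsilon^3.\tag{10}$$

Choose $k=O(\ln(1/\varepsilon))$ so that $\mathbb E[Z;Z>k]\le\varepsilon^3$. Lemma 4(b), (8) and (10) give
$$|B|\le2k|S|+4\varepsilon^3N\le b:=\lceil c_9\,\varepsilon^3\ln(1/\varepsilon)N\rceil .$$
These bounds hold simultaneously for all runs. Finally, $M^*-M_2\ge\varepsilon N-1$, which exceeds $7\Delta b$ for large $N$ if $c_2=1/(8c_9)$. ∎

### C. Generating the formula

*Proof of Theorem 2.* Put $\kappa=\Delta/(4N^2)$. We will produce each ordered 3-clause an independent Poisson$(\kappa)$ number of times. The expected total is $(2+o(1))\Delta N$.

Take a sequence of independent random 2-clauses. Its first $M_2$ members are the 2-clauses of $F$ and form the initial list $\Phi$. Apply the two rules, and continue as follows.

**Step 1.** While $B$ contains an untreated variable $x$, treat it in this way.

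- Draw a Poisson number $Y$ with mean $6\kappa\cdot2N(2N-2)\le6\Delta$.
- Append the next $Y$ members of the sequence to $\Phi$, and update $S$ and $B$.
- Into each of these $Y$ clauses insert $x$ or $\bar x$ at one of three positions, the six choices being equally likely.
- Keep the resulting triple if the 2-clause contained neither the variable $x$ nor a previously treated variable.

**Step 2.** If $\Phi$ is unsatisfiable, give up. Otherwise define $\sigma$ on $B$ by Lemma 4(c).

The components of $\Phi-B$ are trees with at most $L$ vertices. Pack them into groups, closing each group when its size reaches $L$. This gives at most $N'$ groups, each with at most $2L$ variables.

Map the variables of group $j$ to $y_j$ or $\bar y_j$, where $y_j$ is the $j$th variable of $G$. Choose the signs so that $\sigma(u)$ and $\sigma(v)$ are complementary for every clause $u\vee v$ of $\Phi-B$. This is possible because $\Phi-B$ is a forest.

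**Step 3.** Each literal of $G$ has at most $2L$ preimages under $\sigma$. List them in $2L$ slots, leaving any remaining slots blank. Draw a Poisson number $J$ with mean
$$\kappa(4N'L)^3=(16+o(1))\Delta N.$$
Give up if $J>M'$. In each of the first $J$ clauses of $G$, replace each literal by the content of one of its slots, chosen independently and uniformly. Keep the resulting triple if it has no blank and has three distinct variables.

**Step 4.** Give up if fewer than $M_3$ triples have been kept. Otherwise choose $M_3$ of them uniformly, in random order, as the 3-clauses of $F$.

*The substitution is a reduction.* A clause of $\Phi$ that meets $B$ contains a true literal under $\sigma$. Every other clause of $\Phi$ becomes a complementary pair. The 2-clauses of $F$ belong to $\Phi$, and every triple from Step 1 contains a clause of $\Phi$. Every triple from Step 3 maps to a clause of $G$. Thus $\sigma$ reduces $F$ to $G$, whatever $G$ is.

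*The law of $F$.* Consider an idealized run of Steps 1–3 that never gives up. In it, $G$ has an unlimited supply of independent clauses, and $\sigma$ is arbitrary on $B$ if $\Phi$ is unsatisfiable.

Conditional on the past, treating $x$ produces independent Poisson$(\kappa)$ counts on exactly the 3-clauses that contain $x$ and no previously treated variable. Step 3 is the first step to inspect $G$. Each of its $J$ trials produces a specified 3-clause avoiding $B$ with probability $(4N'L)^{-3}$. It therefore produces independent Poisson$(\kappa)$ counts on exactly those clauses.

These successive sets partition all 3-clauses, and each set is determined before its counts are drawn. The counts are consequently independent Poisson$(\kappa)$ variables, independent of the initial 2-clauses. Conditional on there being at least $M_3$ triples, Step 4 yields $F_N(a,\Delta)$.

*The probability of giving up.* Poisson concentration shows that failure in Steps 3 and 4 has probability $o(1)$. For Step 2, let $\Phi^*$ be the first $M^*$ members of the sequence. Whp it has the properties in Lemma 5. Also, whp the first $b$ values of $Y$ sum to at most $7\Delta b$.

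On these events, $\Phi$ is an initial segment of $\Phi^*$ as long as at most $b$ variables have been treated. Throughout that time $|B|\le b$. Treated variables are distinct members of $B$, so Step 1 ends after at most $b$ treatments. The final list is contained in $\Phi^*$ and is satisfiable.

The real and idealized runs thus agree with probability $1-o(1)$. Imposing a polynomial time cutoff and sampling with finite precision changes the law by only $o(1)$. ∎

### D. The degree bound

If $\sigma$ reduces $F$ to $G$, it maps each $A_C$ to zero, to a multiple of some $y_j^2-1$, or to a clause polynomial of $G$. Substituting in (1) turns a refutation of $F$ into a refutation of $G$ of no greater degree.

It remains to apply the argument of Grigoriev and Schoenebeck [9] to $G$. We include it because a clause of $G$ may repeat a variable.

**Lemma 6** [9]**.** *Let $0<\eta<1/2$. Suppose that every set of $t\le R$ clauses of a 3-SAT formula $G$ contains at least $(3/2+\eta)t$ distinct variables. Then $G$ has no SoS refutation of degree $d\le\eta R/2-3$.*

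*Proof.* Work modulo the relations $y_j^2=1$, and put $d'=d+3$. Let $\chi_C$ be the product of the three literals of $C$. For a set $I$ of clauses, let $\chi_I=\prod_{C\in I}\chi_C$. If $|I|\le R$, at least $2\eta|I|$ variables occur exactly once in $I$. Hence $\deg\chi_I\ge2\eta|I|$.

Call a signed monomial *derivable* if it has degree at most $d'$ and equals $\chi_I$ for some $|I|\le R$. Any such $I$ has size at most $R/4$. So a product of two derivable monomials is derivable whenever its degree is at most $d'$. Moreover, $-1$ is not derivable.

We can therefore define a linear functional $\tilde{\mathbb E}$ on polynomials of degree at most $d'$ as follows. Set $\tilde{\mathbb E}m=1$ if $m$ is derivable, and $\tilde{\mathbb E}m=0$ if neither $m$ nor $-m$ is derivable.

On monomials of degree at most $d'/2$, the relation "$mm'$ or $-mm'$ is derivable" is an equivalence relation. After changing signs of monomials, the matrix $(\tilde{\mathbb E}mm')$ is block diagonal with all-ones blocks. Thus $\tilde{\mathbb E}g^2\ge0$ when $\deg g\le d'/2$.

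Each $\chi_C$ is derivable, so $\tilde{\mathbb E}(m\chi_C)=\tilde{\mathbb E}m$ when $\deg m\le d$. Since $A_C\chi_C=-A_C$, it follows that $\tilde{\mathbb E}(qA_C)=0$ when $\deg(qA_C)\le d$. Applying $\tilde{\mathbb E}$ to (1) would give $-1\ge0$. ∎

*Proof of Theorem 3.* Put $\Delta'=M'/N'\le21\Delta L$, and define
$$\beta=3/2+\eta,\qquad R=N'(200\Delta')^{-2/(1-2\eta)}.$$
For $t\le R$, the probability that some $t$ clauses of $G$ contain fewer than $\beta t$ variables is at most
$$\binom{M'}t\binom{N'}{\lfloor\beta t\rfloor}\Big(\frac{\beta t}{N'}\Big)^{3t}\le\Big[100\Delta'\Big(\frac t{N'}\Big)^{1/2-\eta}\Big]^t=\Big[\frac12\Big(\frac tR\Big)^{1/2-\eta}\Big]^t .$$
The sum over $1\le t\le R$ tends to zero when $R\to\infty$.

In case (i), take $\eta=1/4$, so that $R=\Omega_\varepsilon(N)$. In case (ii), take $\eta=\delta/4$. Then
$$R\ge N^{\,1-(1-2\delta)/(1-\delta/2)-o(1)},$$
and the limiting exponent is greater than $\delta$. Lemma 6 and Theorem 2 give both degree bounds.

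Finally, suppose that a polynomial-time algorithm refutes $F_N(a,\Delta)$ whp in case (i). Given $G$ on $N'$ variables, take $N=LN'$ and run the reduction followed by that algorithm. This never refutes a satisfiable $G$. It refutes a random $G$, of constant density $20\Delta L$, whp.

With probability bounded away from zero, no clause of $G$ repeats a variable. Conditional on this event, $G$ is an ordinary random 3-SAT formula, and success still has probability $1-o(1)$. This contradicts Feige's hypothesis. ∎

For $p$ near 1, the unsatisfiable phase therefore contains three regimes:

| Density $\alpha$ | Resolution size | SoS degree |
|---|---|---|
| up to $(1/2+o(1))/(1-p)$ | exponential [8] | linear |
| from $(1/2+o(1))/(1-p)$ to $1/(1-p)$ | exponential [8] | at most 4 |
| above $1/(1-p)$ | linear [1,2] | at most 4 |

The first regime contains the SAT/UNSAT transition for every $0.9\le p<1$. At $a=1/2$ we then have $\Delta\ge4.5$, and the expected number of solutions tends to zero because $2(3/4)^{1/2}(7/8)^{4.5}<1$. For these $p$, the hardness near threshold observed in [6] extends from backtracking search to SoS proofs. In the second regime, the exponential cost of search is a limitation of resolution, and the instances themselves are easy to refute.

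These results concern refutation and do not determine $p_0$. We have not optimized $c_1$, so the improvement on $1/(1-p)$ is established only for $p$ close to 1. At $a=1/2+\varepsilon$, the 3-clause density needed for constant-degree refutation lies between orders $\varepsilon^{-2}/\ln(1/\varepsilon)$ and $\varepsilon^{-4}$. Its exact exponent remains open.
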